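\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ot}{\otimes}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Knot polynomials of braided Hopf algebras extend to links]{A short proof that knot polynomials\\ of braided Hopf algebras extend to links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Harper, Kohli, Song and Tahar extended the knot polynomials $V_1$, $\Lambda_1$ and $\Lambda_{-1}$ to links, and identified the last two with a product of Alexander polynomials and with Harper's $\slt$ invariant. We reprove these results by hand, using no matrix of size greater than four. The extension argument for $\Lambda_{\pm1}$ applies to every finite-dimensional Nichols algebra of diagonal type.
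\end{abstract}

\maketitle

\section{Introduction}

\subsection{From long knots to links}\label{sub.links}

Garoufalidis and Kashaev \cite{GK} construct rigid $R$-matrices, and hence invariants of long knots, from Nichols algebras with automorphisms. Their first examples in rank two are the polynomials $V_1$, $\Lambda_1$ and $\Lambda_{-1}$.

To pass to links we follow \cite{GHKST}. One first needs an enhancement of the $R$-matrix, which assigns an operator $F_T$ to every oriented tangle $T$, closed components included. One then needs two properties.
\begin{enumerate}
\item[$(P_1)$] The operator of each $(1,1)$-tangle $T$ is a scalar, denoted $\langle T\rangle$.
\item[$(P_2)$] If $T$ is a $(2,2)$-tangle whose ends point upward, and $T_1$, $T_2$ are obtained by closing it on the right and on the left, then $F_{T_1}=F_{T_2}$.
\end{enumerate}
Cutting an oriented link $L\subset S^3$ at a point gives a $(1,1)$-tangle $L^{\rm cut}$, whose isotopy class depends only on the component that was cut. The tangles belonging to two different components are the two closures of one $(2,2)$-tangle. So $(P_1)$ and $(P_2)$ make $\langle L^{\rm cut}\rangle$ an invariant of $L$; compare \cite[Theorem~3]{GPT}.

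\subsection{Our results}

We give new proofs of the two theorems of \cite{GHKST}. The enhancements, and therefore the link invariants, are the same as in that paper.

\begin{Theorem}\label{thm.1}
Up to rescaling, the $R$-matrices of $V_1$, $\Lambda_1$ and $\Lambda_{-1}$ have enhancements satisfying $(P_1)$ and $(P_2)$. The resulting link invariants extend the three knot polynomials.
\end{Theorem}

\begin{Theorem}\label{thm.2}
Let $\Delta_L$ be the Conway-normalized Alexander polynomial and $\Delta_{\slt,L}$ the invariant of \cite{Harper}. If $L$ is a link with $\mu$ components, then
\begin{align}
\Lambda_{1,L}(t_1,t_2)&=\Delta_L(t_1)\Delta_L(t_2)\in (t_1t_2)^{(\mu-1)/2}\,\Z[t_1^{\pm1},t_2^{\pm1}],\label{eq.L1}\\
\Lambda_{-1,L}(s_1^{-2},s_2^{-2})&=\Delta_{\slt,L}(s_1,s_2)\in\Z[s_1^{\pm2},s_2^{\pm2}].\label{eq.Lm1}
\end{align}
\end{Theorem}

The factor $(t_1t_2)^{(\mu-1)/2}$ is omitted in \cite{GHKST}; the Hopf link shows that it is needed.

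The original proofs check the enhancement identities on explicit matrices, solve a linear system in $36$ unknowns, and compare two matrices of size $16$ and two of size $64$ entry by entry. For $\Lambda_{-1}$ they also import $(P_1)$ and $(P_2)$ from the representation theory of quantum $\slt$, through a notion of weak conjugacy. We need none of these steps. Our inputs are Turaev's tangle functor and the constructions in \cite{GK,Harper} that define the invariants, including the fact that the $R$-matrices of \cite{GK} are rigid.

Other comparisons of Nichols algebra invariants with quantum group invariants, based on Drinfeld doubles, are given for knots in \cite{LNV,Liu}.

\subsection{Plan of the proofs}

Section~\ref{sec.RT} contains the general lemmas. For a rigid $R$-matrix, the hardest enhancement identity follows from the others. This is a known property of the $R$-trace \cite{Og}; see also \cite{Mac}. We then give two criteria for $(P_2)$.

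The first criterion asks that no two eigenvalues of $R$ be opposite. It combines an isotopy used in \cite{GHKST} with the observation of \cite{GPT} that operators commuting with the braiding have equal closures. It settles $V_1$ in Section~\ref{sec.V1}.

The second criterion shows that both closures are equal to a single matrix entry between extreme vectors. The idea of reaching the identity in $V\ot V^*$ from the two extreme vectors comes from proofs of unimodularity for unrolled quantum groups; see for instance \cite{PY}, and \cite{GKP} for the role of $V\ot V^*$. Here it is carried out with the $R$-matrix alone. In Section~\ref{sec.L} we check its hypotheses by letting the automorphism of the Nichols algebra tend to zero or infinity.

Finally, the $R$-matrix of a Nichols algebra is a module map, determined by its values on the vectors $1\ot b$. This gives Theorem~\ref{thm.2} in Section~\ref{sec.id}. The diagonal conjugation used there is that of \cite{GHKST}. As in \cite[Section~2.3]{HK}, it suffices to notice that it does not change diagonal entries.

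\section{Link invariants from the Reshetikhin--Turaev functor}\label{sec.RT}

\subsection{Invariants of tangles}

Let $V$ be a finite-dimensional space over an algebraically closed field $\K$ containing $\C$ and all our variables. An \emph{$R$-matrix} is an automorphism $R$ of $V\ot V$ with $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$. It is \emph{rigid} if the partial transposes of $R^{\pm1}$ are invertible. In other words, for each sign, the operators $z\mapsto(\xi\ot\id)R^{\pm1}(v\ot z)$, with $\xi\in V^*$ and $v\in V$, span $\End(V)$. We write $\tr_i$ for the trace over the $i$-th tensor factor.

\begin{Definition}
An \emph{enhancement} of $R$ is an automorphism $h$ of $V$ such that
\begin{subequations}
\begin{gather}
R(h\ot h)=(h\ot h)R,\label{eq.a}\\
\tr_2\bigl((\id\ot h)R^{\pm1}\bigr)=\id,\label{eq.b}\\
\tr_2\bigl((\id\ot h)R(A\ot\id)R^{-1}\bigr)=\tr(hA)\,\id\qquad\text{for all }A\in\End(V).\label{eq.c}
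\end{gather}
\end{subequations}
\end{Definition}

When $hA$ runs over the matrix units, \eqref{eq.c} says that the rotated matrices of $(\id\ot h)R(h^{-1}\ot\id)$ and $R^{-1}$ are mutually inverse. This is the form used in \cite[Definition~2.1]{GHKST}.

By Turaev's theorem (\cite{Tu}, \cite[Theorem~3.7]{Oh}), an enhancement gives a monoidal functor $F$ on isotopy classes of oriented tangles. Upward and downward strands carry $V$ and $V^*$, and the upward crossings give $R^{\pm1}$. The cap and cup oriented from right to left give the usual evaluation $V^*\ot V\to\K$ and coevaluation $\K\to V\ot V^*$. The other cap gives $v\ot\xi\mapsto\xi(hv)$, and the other cup gives the corresponding copairing.

\begin{Lemma}\label{lem.rigid}
If $R$ is rigid, then \eqref{eq.b} implies \eqref{eq.c}.
\end{Lemma}

\begin{proof}
Let $\Phi(A)$ and $\Psi(A)$ be the two sides of \eqref{eq.c}. Multiply the identity $R_{23}R_{12}R_{23}^{-1}=R_{12}^{-1}R_{23}R_{12}$ by $h$ in the third factor and apply $\tr_3$. By \eqref{eq.b},
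\[
(\id\ot\Phi)(R)=R^{-1}R=\id=(\id\ot\Psi)(R).
\]
Thus $\Phi$ and $\Psi$ agree on the operators that span $\End(V)$ by rigidity.
\end{proof}

\subsection{Long knots}\label{sub.long}

The invariant of \cite[Section~2]{GK} is a state sum on a long knot diagram of writhe zero, all of whose extrema are oriented from right to left. Each crossing is weighted by $R^{\pm1}$, bent by the usual evaluation and coevaluation, or by the inverse of such a bent crossing. If $R$ has an enhancement, isotopy invariance shows that $F$ assigns the same weights, so the state sum of $K$ is $F_K$. Since the writhe is zero, the state sum does not change when $R$ is rescaled. Hence the second sentence of Theorem~\ref{thm.1} follows from the first.

\subsection{Criteria for $(P_1)$ and $(P_2)$}

Fix an enhanced $R$-matrix $(R,h)$.

\begin{Lemma}\label{lem.eig}
If no two eigenvalues of $R$ have sum zero, then $(P_2)$ holds.
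\end{Lemma}

\begin{proof}
A full twist slides through a $(2,2)$-tangle $T$, so $F_T$ commutes with $R^2$. Therefore $Z=RF_T-F_TR$ anticommutes with $R$. It maps the generalized eigenspace of each eigenvalue $\lambda$ into that of $-\lambda$, so $Z=0$. Swinging the closing arc over $T$ turns $T_2$ into the right closure of the conjugate of $T$ by a crossing. Thus $F_{T_2}=\tr_2((\id\ot h)RF_TR^{-1})=F_{T_1}$.
\end{proof}

For the next two lemmas, suppose that $V=V^0\oplus\dots\oplus V^d$ is graded, that $V^0=\K u$ and $V^d=\K w$ are lines, and that $R$ and $h$ preserve degrees. Give $V^*$ the opposite grading. Then every $F_T$ preserves degrees.

Call $\Omega\in V\ot V$ \emph{nondegenerate} if its matrix of coefficients is invertible. In that case, an operator $A$ for which $A\ot\id$ or $\id\ot A$ has $\Omega$ as an eigenvector must be a scalar.

\begin{Lemma}\label{lem.P1}
If $R(w\ot u)$ is nondegenerate, then $(P_1)$ holds.
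\end{Lemma}

\begin{proof}
A $(1,1)$-tangle $T$ slides through a crossing, so $(\id\ot F_T)R=R(F_T\ot\id)$. Since $F_Tw\in\K w$, the tensor $R(w\ot u)$ is an eigenvector of $\id\ot F_T$.
\end{proof}

\begin{Lemma}\label{lem.P2}
Properties $(P_1)$ and $(P_2)$ hold under the following assumptions.
\begin{enumerate}
\item[(i)] The tensors $R(w\ot u)$ and $R^{-1}(u\ot w)$ are nondegenerate.
\item[(ii)] The eigenvalue of $R$ on $u\ot u$ does not occur in degrees $>d$ of $V\ot V$, and its eigenvalue on $w\ot w$ does not occur in degrees $<d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lemma~\ref{lem.P1} gives $(P_1)$. Fix a homogeneous basis of $V$ containing $u$ and $w$, and identify $X=V\ot V^*$ with $\End(V)$. The components of $X$ of degrees $d$ and $-d$ are spanned by $A_+=w\ot u^*$ and $A_-=u\ot w^*$. Let $Q$ be any tangle with ends $\uparrow\downarrow$ at the bottom and at the top. Then $F_Q(A_\pm)=\nu_\pm(Q)A_\pm$ for some scalars $\nu_\pm(Q)$. We claim that
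\begin{equation}\label{eq.corner}
F_Q(\id_V)=\nu_+(Q)\,\id_V=\nu_-(Q)\,\id_V.
\end{equation}

Let $C\colon X\ot V\to V\ot X$ be the operator of an auxiliary upward strand passing from right to left under the two strands of $X$. Write
\[
C(A\ot u)=\sum_v v\ot\Theta_v(A),
\]
summing over the basis. The operator $\Theta_v$ lowers degrees by $\deg v$. Three isotopies give three properties of these operators.
\begin{enumerate}
\item[(a)] Each $\Theta_v$ commutes with $F_Q$, because the auxiliary strand slides under $Q$.
\item[(b)] For $A\in X$ and $z\in V$,
\[
R(A\ot\id)R^{-1}(u\ot z)=\sum_v v\ot\Theta_v(A)z.
\]
Indeed, the action $m\colon X\ot V\to V$ is given by a strand next to a cap. Sliding the auxiliary strand under this cap gives $R(m\ot\id)=(\id\ot m)(C\ot\id)(\id_X\ot R)$, which we apply to $A\ot R^{-1}(u\ot z)$.
\item[(c)] $\Theta_v\Theta_w=0$ for every basis vector $v\ne u$. Indeed, two parallel auxiliary strands send $A\ot u\ot u$ to $\sum v'\ot v\ot\Theta_v\Theta_{v'}(A)$. A crossing between them slides under $X$, so this vector lies in $E\ot X$, where $E$ is the eigenspace of $R$ containing $u\ot u$. By (ii), $E$ vanishes in degrees $>d$.
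\end{enumerate}

Put $B=\Theta_w(A_+)$, which has degree zero, and $\Omega=R^{-1}(u\ot w)$. By (b) and (c),
\[
R(B\ot\id)\Omega=u\ot\Theta_u(B)w\in\K\,u\ot w.
\]
So $\Omega$ is an eigenvector of $B\ot\id$, and $B$ is a scalar by (i). Moreover, $u\ot w$ occurs in the nondegenerate tensor $\Omega$ of degree $d$, so $R(A_+\ot\id)\Omega$ is a nonzero multiple of $w\ot w$. By (b), this means that $Bw\ne0$. Hence $\id_V$ is a multiple of $\Theta_w(A_+)$, and (a) gives $F_Q(\id_V)=\nu_+(Q)\id_V$.

Now let the auxiliary strands pass over instead of under, and reverse the grading. This replaces $R$ by $R^{-1}$ and exchanges $u$ with $w$, which leaves (i) and (ii) unchanged. The same argument gives $F_Q(\id_V)=\nu_-(Q)\id_V$, proving \eqref{eq.corner}.

Let $T$ be as in $(P_2)$. Turn it clockwise by a right angle and cross its two upper ends once. The result is a tangle $Q$ as above. Closing $Q$ at the bottom gives a cup with $T_1$ tied into it, and closing it at the top gives a cap with $T_2$ tied into it. So
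\[
F_Q(\id_V)=\langle T_1\rangle\,\id_V,\qquad \tr(hF_Q(A))=\langle T_2\rangle\tr(hA).
\]
Let $Q'$ be $Q$ turned by $180^\circ$ in the plane. Sliding $Q$ around two nested caps gives
\[
\tr\bigl(hF_Q(A)A'\bigr)=\tr\bigl(hAF_{Q'}(A')\bigr)\qquad(A,A'\in X).
\]
Taking $A'=\id_V$ and using \eqref{eq.corner} for $Q'$, we get $\langle T_2\rangle=\nu_-(Q')$. Taking $(A,A')=(A_+,A_-)$, for which $\tr(hA_+A_-)\neq0$, we get $\nu_-(Q')=\nu_+(Q)$. Finally $\nu_+(Q)=\langle T_1\rangle$ by \eqref{eq.corner}.
\end{proof}

\subsection{Diagonal conjugation of $R$-matrices}

Suppose that $V$ has a basis of vectors with weights in $\Z^\ell$, that $R$ preserves weights and that $h$ is diagonal. Let $\rho_R$ be the representation of the braid group $B_n$ defined by $R$, and fix a basis vector $u$. Put
\begin{equation}\label{eq.I}
I_{R,h}(\beta)=\sum_{v}v^*\bigl((\id\ot h^{\ot(n-1)})\rho_R(\beta)v\bigr),
\end{equation}
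where $v$ runs over the basis tensors of $V^{\ot n}$ with first factor $u$. If $h$ is an enhancement satisfying $(P_1)$ and $(P_2)$, this is the invariant of the closure of $\beta$. From now on, a function of weights is evaluated on homogeneous vectors through their weights.

\begin{Lemma}\label{lem.twist}
Let $J(a\ot b)=\sigma(a,b)\kappa(b)\,a\ot b$, where $\sigma$ is a bicharacter and $\kappa$ a character of $\Z^\ell$. Then $I_{J^{-1}RJ,h}=I_{R,h}$.
\end{Lemma}

\begin{proof}
Let $J_n=\prod_{i<j}J_{ij}$, acting on $V^{\ot n}$. The eigenvalue of $J_nJ_{k,k+1}^{-1}$ on a basis tensor depends on the weights in positions $k$ and $k+1$ only through their sum. So this operator commutes with $R_{k,k+1}$, and $\rho_{J^{-1}RJ}(\beta)=J_n^{-1}\rho_R(\beta)J_n$. Conjugation by the diagonal matrix $J_n$ fixes each term of \eqref{eq.I}.
\end{proof}

\section{Extending $V_1$ to a link invariant}\label{sec.V1}

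Let $R$ be the rigid $R$-matrix of $V_1$, whose blocks are listed in Appendix~\ref{app}. The basis vectors $e_1,e_2,e_3,e_4$ have degrees $0,1,1,2$, and $e_{ij}=e_i\ot e_j$.

\begin{Lemma}\label{lem.V1}
The matrix $h=\mathrm{diag}(-1,1,1,-1)$ is an enhancement of $R$ satisfying $(P_1)$ and $(P_2)$.
\end{Lemma}

\begin{proof}
Each block of size two has eigenvalues $-1,t_0$ or $-1,t_1$. Let $M$ be the block of size four. The rows $m_i$ of $M+\id$ satisfy
\[
m_3=-rt_1m_2,\qquad m_4=-t_0t_1m_1+t_1(t_0-1)m_2.
\]
Since $\tr M=t_0+t_1-2$ and $\det M=t_0t_1$, the eigenvalues of $M$ are $-1,-1,t_0,t_1$. So the spectrum of $R$ is $\{-1,t_0,t_1\}$.

The diagonal entries $d_{ij}$ of $R$ at the vectors $e_{ij}$ form the array
\[
(d_{ij})=\begin{pmatrix}-1&0&0&0\\ t_0-1&t_0&0&0\\ t_1-1&0&t_1&0\\ t_0+t_1-2&t_0-1&t_1-1&-1\end{pmatrix}.
\]
In each block only the last diagonal entry is nonzero. In the inverse block only the first can be nonzero, because the blocks vanish above the antidiagonal and the central $2\times2$ submatrix of $M$ is antidiagonal. These two entries are therefore the traces of the block and of its inverse. From the list of eigenvalues, the diagonal entry of $R^{-1}$ at $e_{ij}$ is $d_{ji}(t_0^{-1},t_1^{-1})$.

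The partial traces in \eqref{eq.b} are diagonal, since the $e_i$ have distinct weights. Every row and every column of $(d_{ij})$ has scalar product $1$ with $(-1,1,1,-1)$, which proves \eqref{eq.b}. Equation \eqref{eq.a} holds because $h\ot h=(-1)^{\deg}$, and Lemma~\ref{lem.rigid} gives \eqref{eq.c}.

The last column of $M$ has no zero entry, so $R(e_4\ot e_1)$ is nondegenerate and Lemma~\ref{lem.P1} gives $(P_1)$. Lemma~\ref{lem.eig} gives $(P_2)$.
\end{proof}

This proves Theorem~\ref{thm.1} for $V_1$. The argument works for every $r\ne0$, so the condition $r=\pm1$ in \cite[Lemma~3.1]{GHKST} is in fact not necessary.

\section{Extending $\Lambda_1$ and $\Lambda_{-1}$ to link invariants}\label{sec.L}

\subsection{The $R$-matrix of a Nichols algebra}

Let $H$ be a finite-dimensional complex Nichols algebra of diagonal type. It is generated by primitive elements $x_1,\dots,x_\ell$ and graded by $\Z^\ell$. We call this grading the weight, and the length of a word its degree. There is a bicharacter $\chi$, with $\chi(x_i,x_j)=q_{ij}$, such that the coproduct $\Delta$ is multiplicative for the product
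\[
(a\ot b)(a'\ot b')=\chi(b,a')\,aa'\ot bb'.
\]
Let $\epsilon$ be the counit and $S$ the antipode. We also write $x_i$ for left multiplication by $x_i$, and put $g_i(a)=\chi(x_i,a)a$. Then left multiplication by $\Delta(x_i)$ is
\[
D_i=x_i\ot\id+g_i\ot x_i.
\]

Extend scalars to $\K$, and let $\phi$ be the automorphism $x_i\mapsto t_ix_i$, where the $t_i$ are independent variables. Write $\phi(b)=t^bb$ for homogeneous $b$. By \cite[Theorems~3.5 and~3.6]{GK},
\[
R(a\ot b)=\sum\chi(a_{(2)},a_{(3)})\,\chi(a_{(2)},b)\;a_{(1)}\phi\bigl(S(a_{(3)})b\bigr)\ot a_{(2)}
\]
is a rigid $R$-matrix. It preserves weights.

The polynomial $\Lambda_\omega$, for $\omega=\pm1$, is the knot invariant of this $R$-matrix for the algebra $H_{\omega,r}$ with
\[
q_{11}=q_{22}=-1,\qquad q_{21}=r,\qquad q_{12}=\omega/r\qquad(r\in\C^\times).
\]
Its relations are $x_1^2=x_2^2=0$ together with
\begin{equation}\label{eq.rel}
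x_2x_1=r\,x_1x_2\quad\text{if }\omega=1,\qquad (x_2x_1)^2=-r^2(x_1x_2)^2\quad\text{if }\omega=-1.
\end{equation}
The two $R$-matrices are tabulated in \cite[Appendices~A.2 and~A.3]{GHKST}, but we will use a factorization instead. Put
\[
G(a\ot b)=\Delta(a)(1\ot b),\qquad G'(a\ot b)=\Delta(a)(b\ot1).
\]
These maps do not depend on the $t_i$. The inverse of $G$ is $a\ot b\mapsto\sum a_{(1)}\ot S(a_{(2)})b$, so the definition of $R$ reads
\begin{equation}\label{eq.G}
R=G'\,(\id\ot\phi)\,G^{-1}.
\end{equation}
In particular $G'$ is invertible.

\begin{Lemma}\label{lem.unique}
$R$ is the unique operator that commutes with all $D_i$ and sends $1\ot b$ to $\phi(b)\ot1$ for all $b\in H$.
\end{Lemma}

\begin{proof}
Since the $x_i$ generate $H$ and $G$ is onto, an operator $f$ has these properties exactly when $f(\Delta(a)(1\ot b))=\Delta(a)(\phi(b)\ot1)$ for all $a,b$. This is \eqref{eq.G}.
\end{proof}

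Let $d$ be the top degree of $H$, and let $w\neq0$ have degree $d$. The next lemma is the graded form of a standard fact about integrals \cite{LS}.

\begin{Lemma}\label{lem.int}
The tensor $\Delta(w)$ is nondegenerate, and $w$ spans the component of degree $d$.
\end{Lemma}

\begin{proof}
From $x_iw=0$ we get $(g_i\ot x_i)\Delta(w)=-(x_i\ot\id)\Delta(w)$. As $g_i$ is invertible, the space $\{(\xi\ot\id)\Delta(w):\xi\in H^*\}$ is stable under each $x_i$. It contains $1$, because of the term $w\ot1$, so it is all of $H$. Thus $\Delta(w)$ is nondegenerate. It puts the components of degrees $d$ and $0$ in duality, so both are lines.
\end{proof}

\subsection{The enhancement}

Let $p$ be the automorphism $x_i\mapsto q_{ii}^{-1}x_i$ of $H$, and write $p(w)=p_ww$. Choose $c\in\K$ with $c^2=p_w^{-1}\chi(w,w)\,t^w$.

\begin{Lemma}\label{lem.enh}
The operator $h=cp$ is an enhancement of $\tilde R=c^{-1}R$.
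\end{Lemma}

\begin{proof}
Equation \eqref{eq.a} holds because $R$ preserves weights. By Lemma~\ref{lem.rigid} it remains to prove \eqref{eq.b}. For $f=R^{\pm1}$, put $f'=\tr_2((\id\ot p)f)$ and $Y=\tr_2((\id\ot px_i)f)$. Multiply $D_if=fD_i$ by $\id\ot p$ and apply $\tr_2$. Since $x_ip=q_{ii}px_i$, we obtain
\[
x_if'+g_iY=f'x_i+q_{ii}Yg_i.
\]
The operator $Y$ has the weight of $x_i$, so $g_iY=q_{ii}Yg_i$. Hence $f'$ commutes with every $x_i$. As $f'(1)\in\K1$, it is a scalar, and we compute it from one diagonal entry.

For $f=R$ use the entry at $1$. Since $R(1\ot b)=t^bb\ot1$, only the basis vector $b=1$ contributes to the trace, and $f'=1$. For $f=R^{-1}$ use the entry at $w$. By \eqref{eq.G},
\begin{equation}\label{eq.top}
R(b\ot w)=\chi(b,w)\,t^w\,w\ot b.
\end{equation}
So only $b=w$ contributes, and $f'=c^{-2}$. Rescaling by $c$ gives \eqref{eq.b}.
\end{proof}

For $H_{\pm1,r}$ we have $p=(-1)^{\deg}$ and $p_w=\chi(w,w)=1$. We take
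\begin{equation}\label{eq.cvalue}
c=(t_1t_2)^{1/2}\quad\text{if }\omega=1,\qquad c=t_1t_2\quad\text{if }\omega=-1.
\end{equation}
These are the normalizations of \cite{GHKST}.

\subsection{Properties $(P_1)$ and $(P_2)$}

\begin{Lemma}\label{lem.LP}
The pair $(\tilde R,h)$ satisfies $(P_1)$ and $(P_2)$.
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{lem.P2} with $u=1$. Its hypotheses are unaffected by rescaling, so we check them for $R$. By \eqref{eq.G}, the entries of $R^{\pm1}$ are polynomials in the $t_i^{\pm1}$ respectively. Setting these variables to zero turns $\phi^{\pm1}$ into $b\mapsto\epsilon(b)1$. Since $(\id\ot\epsilon)G=(\epsilon\ot\id)G'=\id\ot\epsilon$, we find
\[
R\big|_{t=0}=\Delta\circ(\id\ot\epsilon),\qquad R^{-1}\big|_{t^{-1}=0}=\Delta\circ(\epsilon\ot\id).
\]
Both $R(w\ot1)$ and $R^{-1}(1\ot w)$ thus specialize to $\Delta(w)$, and Lemma~\ref{lem.int} gives (i).

The eigenvalue of $R$ on $1\ot1$ is $1$. In degrees $>d$ the operator $R|_{t=0}$ is zero, so $\det(\id-R)\ne0$ there. The eigenvalue $\lambda$ on $w\ot w$ is a monomial of total degree $d$ in the $t_i$, by \eqref{eq.top}. In a degree $k<d$, the entries of $R$ are polynomials of total degree at most $k$, by \eqref{eq.G}. So the leading term of $\det(\lambda\,\id-R)$ in that degree is a power of $\lambda$, and the determinant is nonzero. This proves (ii).
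\end{proof}

This completes the proof of Theorem~\ref{thm.1}. It also shows that the knot invariant of every $H$ as above is a scalar and extends to links.

\section{Identifying $\Lambda_1$ and $\Lambda_{-1}$}\label{sec.id}

\subsection{The parameter $r$}

\begin{Lemma}\label{lem.r}
The link invariant $\Lambda_\omega$ does not depend on $r$.
\end{Lemma}

\begin{proof}
Let $R$, $D_i$ and $\chi$ belong to $H_{\omega,1}$. Let $\sigma$ be the bicharacter with $\sigma(x_2,x_1)=r$ and $\sigma(x_i,x_j)=1$ otherwise. By \eqref{eq.rel}, the product $a*b=\sigma(a,b)ab$ turns $H_{\omega,1}$ into the algebra $H_{\omega,r}$, whose bicharacter is $\chi(a,b)\sigma(a,b)/\sigma(b,a)$. With $J(a\ot b)=\sigma(a,b)\,a\ot b$, the operators $D_i^{(r)}$ of $H_{\omega,r}$ are
\begin{align*}
D_i^{(r)}(a\ot b)&=\sigma(x_i,a)\,x_ia\ot b+\chi(x_i,a)\frac{\sigma(x_i,a)\sigma(x_i,b)}{\sigma(a,x_i)}\,a\ot x_ib\\
&=\sigma(x_i,a)\sigma(x_i,b)\,J^{-1}D_iJ(a\ot b).
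\end{align*}
The last scalar depends only on the total weight, so $J^{-1}RJ$ commutes with $D_i^{(r)}$. It also sends $1\ot b$ to $\phi(b)\ot1$. By Lemma~\ref{lem.unique} it is the $R$-matrix of $H_{\omega,r}$, and Lemma~\ref{lem.twist} applies.
\end{proof}

Exchanging $x_1$ and $x_2$ replaces $r$ by $\omega/r$. So $\Lambda_\omega$ is symmetric, and the order of its variables does not matter.

\subsection{$\Lambda_1$ and the Alexander polynomial}

For the Nichols algebra $\C[x]/(x^2)$, with $q_{11}=-1$, we have $c=t^{1/2}$, and $R$ acts by
\begin{gather*}
1\ot1\mapsto1\ot1,\qquad x\ot x\mapsto-t\,x\ot x,\\
1\ot x\mapsto t\,x\ot1,\qquad x\ot1\mapsto1\ot x+(1-t)\,x\ot1.
\end{gather*}
Hence $\tilde R-\tilde R^{-1}=(t^{-1/2}-t^{1/2})\,\id$. The link invariant given by Section~\ref{sec.L} therefore satisfies the skein relation $\Delta_{L_+}-\Delta_{L_-}=(t^{-1/2}-t^{1/2})\Delta_{L_0}$, and it equals $1$ on the unknot. So it is $\Delta_L(t)$, which lies in $t^{(\mu-1)/2}\Z[t^{\pm1}]$.

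For $\omega=r=1$ we have $q_{12}=q_{21}=1$, and $H_{1,1}$ is the ordinary tensor product of two copies of $\C[x]/(x^2)$. Each of $G$, $G'$, $\phi$, $p$ and $c$ is the product of its two rank one counterparts. So the sum \eqref{eq.I} factors, which proves \eqref{eq.L1}.

\subsection{$\Lambda_{-1}$ and $\Delta_{\slt}$}

We recall the definition of $\Delta_{\slt}$ from \cite{Harper}. Let $\zeta^2=-1$, and let $(A_{ij})$ be the Cartan matrix of $\slt$. In the restricted quantum group $\overline U_\zeta(\slt)$,
\[
K_iF_j=\zeta^{-A_{ij}}F_jK_i,\qquad \Delta(F_i)=F_i\ot1+K_i^{-1}\ot F_i.
\]
The negative part has relations $F_i^2=0$ and $(F_1F_2)^2=(F_2F_1)^2$. The Verma module $V$ is free over the negative part on a highest weight vector $v_0$, with $K_iv_0=s_iv_0$. The invariant $\Delta_{\slt}$ is the sum \eqref{eq.I} for the normalized braiding $R_{\slt}$ of $V$ and the pivot
\[
h_{\slt}=K_1^{-2}K_2^{-2}=s_1^{-2}s_2^{-2}(-1)^{\deg}.
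\]
The braiding is a module map. Its quasi-$R$-matrix acts trivially on $v_0\ot V$, where only the flip and the Cartan factor remain. With the normalization of \cite{Harper}, which is also recorded in \cite[Appendix~A.4]{GHKST}, this gives
\[
R_{\slt}(v_0\ot bv_0)=s_1^2s_2^2\,s^{-b}\;bv_0\ot v_0
\]
for each word $b$ in the $F_i$.

Take $r=\zeta^{-1}$, so that $q_{ij}=\zeta^{A_{ij}}$. By \eqref{eq.rel}, the assignment $x_i\mapsto F_i$ identifies $H_{-1,r}$ with the negative part, and so with $V$. Then $K_i^{-1}=s_i^{-1}g_i$. Put $J(a\ot b)=s^{-b}\,a\ot b$ and $t_i=s_i^{-2}$. We get
\[
J^{-1}\Delta(F_i)J=D_i,\qquad J^{-1}R_{\slt}J(1\ot b)=(t_1t_2)^{-1}\phi(b)\ot1.
\]
Lemma~\ref{lem.unique} and \eqref{eq.cvalue} now give $J^{-1}R_{\slt}J=\tilde R$ and $h_{\slt}=h$. By Lemma~\ref{lem.twist}, the two invariants in \eqref{eq.Lm1} are equal.

For integrality take $r=1$ and a basis of words. Then $G$ and $G'$ have integer entries. Ordered by the degree of the first factor, $G$ is triangular with diagonal entries $1$, and $G'$ followed by the flip is triangular with diagonal entries $\pm1$. So both are invertible over $\Z$. By \eqref{eq.G} and \eqref{eq.cvalue}, the entries of $\tilde R^{\pm1}$ and $h$ lie in $\Z[t_1^{\pm1},t_2^{\pm1}]$, and so does the sum \eqref{eq.I}. This completes the proof of Theorem~\ref{thm.2}.

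\appendix

\section{The $R$-matrix of the $V_1$-polynomial}\label{app}

We use the rigid $R$-matrix of \cite{GK} in the form recorded in \cite[Appendix~A.1]{GHKST}. It depends on variables $t_0,t_1$ and a parameter $r\ne0$. It preserves weights when $e_1,e_2,e_3,e_4$ have weights $(0,0),(1,0),(0,1),(1,1)$. The vectors $e_{11},e_{22},e_{33},e_{44}$ are eigenvectors with eigenvalues $-1,t_0,t_1,-1$. In the remaining blocks, columns are images of basis vectors:
\begin{align*}
(e_{12},e_{21})&:\ \begin{pmatrix}0&-1\\-t_0&t_0-1\end{pmatrix},&
(e_{24},e_{42})&:\ \begin{pmatrix}0&(rt_1)^{-1}\\ rt_0t_1&t_0-1\end{pmatrix},\\
(e_{13},e_{31})&:\ \begin{pmatrix}0&-1\\-t_1&t_1-1\end{pmatrix},&
(e_{34},e_{43})&:\ \begin{pmatrix}0&rt_1\\ r^{-1}&t_1-1\end{pmatrix},
\end{align*}
\[
(e_{14},e_{23},e_{32},e_{41}):\quad
M=\begin{pmatrix}
0&0&0&-1\\
0&0&-(rt_1)^{-1}&t_1^{-1}-1\\
0&-rt_1&0&r(t_1-1)\\
-t_0t_1&t_1(t_0-1)&r^{-1}(1-t_0)&t_0+t_1-2
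\end{pmatrix}.
\]

\end{document}
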